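\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A disorder threshold for hysteretic memory in Ising magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the return point and complementary point memory of a disordered
Ising ferromagnet with Glauber dynamics exactly, in any dimension, in a
limit of low temperature and slow field sweep. We prove that both memory
effects vanish up to a critical disorder $\sigma_c$. Above it, the return
point overlap at coercivity is $2^{2-2^{\gamma}}-1$ with
$\gamma=\sigma_c/\sigma$. With random bonds and weak random fields, the
complementary point overlap also has a closed form, is strictly smaller,
and grows strictly with the bond disorder. The threshold coincides with a
change in the shape of the loop, as in the experiments of Pierce
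{\em et al}.
\end{abstract}

\maketitle

A magnet driven around its hysteresis loop traces the same magnetization
curve in every cycle, and magnetic recording relies on this
reproducibility. The curve, however, is only a spatial average. Each
reversal starts from thermally activated nuclei, and saturation wipes out
the domains they produce. Whether the same domains come back is decided by
a competition between thermal noise, which is new in every cycle, and
quenched disorder, which is not.

Pierce {\em et al}.~observed this competition in Co/Pt multilayers by
x-ray speckle metrology.\cite{pierce05,pierce07} They compared domain
patterns at the same point of the loop in different cycles, which measures
``return point memory'' (RPM), and at opposite points, which measures
``complementary point memory'' (CPM). Smooth films show neither. Both
effects set in at a threshold roughness, where the shape of the loop also
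changes. They then grow with the disorder without becoming perfect, and RPM
stays slightly above CPM. Along a branch of the loop, both are strongest
when the first domains appear.

The theory of these observations has been numerical. Deutsch and
Mai\cite{deutsch05} simulated vector spins whose precession breaks the
symmetry between the two branches, and Jagla\cite{jagla05} simulated soft
spins with dipolar interactions and random fields. Katzgraber and
Zimanyi\cite{kz06} showed that Ising spins suffice: in their simulations of
a two-dimensional spin glass with diluted random fields, both overlaps grow
with the disorder and RPM exceeds CPM. These works introduced the idea,
used below, of adding a weak symmetry-breaking term to a symmetric model.
They do not give a formula for either overlap or establish a sharp
threshold. In a separate line of work, Karpov and Oxtoby\cite{karpov96}
studied nucleation over random barriers, and Sear\cite{sear04} recognized
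the total nucleation rate as the partition function of the random energy
model.\cite{derrida81,bbm05} Yao and Jack\cite{yao23} discussed whether one
site or many dominate nucleation in the random-field Ising model. These
studies concern nucleation rates rather than overlaps between cycles.

Four questions are thus left open. (i) Is the ordering of RPM and CPM
general, or a feature of the models simulated? (ii) Does a microscopic spin
model have a sharp memory threshold, and where is it? (iii) How do the two
overlaps depend on the disorder above it? (iv) How are they related to the
macroscopic loop? We answer (i) by an elementary identity. Our main result
answers (ii)--(iv) by an exact solution, derived from the spin-flip
dynamics with no assumption about nucleation or growth.

We consider Ising spins $S_i=\pm1$ on the $d$-dimensional hypercubic
lattice, $d\ge1$, with
\begin{equation}
{\mathcal H}=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j-\sum_i[H+h_i]S_i\;.
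\label{eq:ham}
\end{equation}
The dynamics is heat-bath Glauber dynamics. Every site has a Poisson clock
of rate one. When the clock at $i$ rings, a uniform number $U\in[0,1]$ is
drawn, and $S_i$ is set to $+1$ if $U<f(2b_i/T)$ and to $-1$ otherwise.
Here $f(z)=1/(1+e^{-z})$ and $b_i=\sum_jJ_{ij}S_j+h_i+H$. Let $S$ be the
configuration at field $H$ on an ascending branch, $S'$ the one at $H$ on
another ascending branch, and $S''$ the one at $-H$ on a descending branch.
As in Ref.~\onlinecite{kz06}, RPM and CPM are measured by
\begin{equation}
q_R=\frac1N\sum_iS_iS_i'\;,\qquad q_C=-\frac1N\sum_iS_iS_i''\;.
\label{eq:q}
\end{equation}
Uncorrelated patterns of magnetization $M$ have overlap $M^2$.

We begin with (i), on a finite periodic lattice. Suppose that each branch
starts fully saturated, and that the $h_i$ are independent, identically and
symmetrically distributed, and independent of the bonds. Let $m_i(h)$ be
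the noise average of $S_i$ in a given sample. By spin reversal, the noise
average of $-S_i''$ is $m_i(-h)$. Different branches have independent
noise, and $h$ and $-h$ have the same law. Hence, with $\E$ denoting the
full average,
\begin{equation}
\E q_R-\E q_C=\frac1{2N}\sum_i\E\,[m_i(h)-m_i(-h)]^2\ge0\;.
\label{eq:order}
\end{equation}
This holds at any $T\ge0$, for any bonds, and for any update rule that
respects spin reversal. It covers all three models of
Ref.~\onlinecite{kz06}. If the bonds are uniform and ferromagnetic, the
heat-bath rule makes $m_i$ nondecreasing in every $h_j$. An increasing and
a decreasing function of independent variables have nonpositive
covariance,\cite{harris60} so $\E q_C\le(\E M)^2$. The random-field
ferromagnet thus never has positive CPM at coercivity, which accounts for
the sign found in Ref.~\onlinecite{kz06}.

Next, we turn to (ii)--(iv) on the infinite lattice. We take
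\begin{equation}
J_{ij}=1+\sigma_Jg_{ij}\;,\qquad h_i=\sigma_hg_i+T\xi_i/2\;,
\label{eq:dis}
\end{equation}
with all variables independent and the $g$'s standard Gaussians. The
$\xi_i$ describe weak random fields. They have a fixed symmetric law with
all exponential moments finite, for example a diluted Gaussian. Starting
from saturation, the field is cycled between $\pm(2d+2)$ at a constant rate
$r$, and the first branch is discarded. By the ergodic theorem, $M$, $q_R$,
and $q_C$ equal their averages almost surely. Define
\begin{gather}
\ell=\frac{T}{2r}\;,\qquad\sigma^2=2d\sigma_J^2+\sigma_h^2\;,\nonumber\\
\sigma_c=T\sqrt{\tfrac d2\ln\ell}\;,\qquad
\gamma=\min(1,\sigma_c/\sigma)\;,
\label{eq:sc}
\end{gather}
and $\rho=\sigma/\sigma_c$. We let $T\to0$ with $a=T\ln\ell$,
$\sigma_J/\sigma_c$, and $\sigma_h/\sigma_c$ held fixed, subject to
\begin{equation}
0<a\le\frac1{8d\max(1,\rho)}\;.
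\label{eq:a}
\end{equation}
The sweep is then exponentially slow in $1/T$, and
$\sigma_c=\sqrt{daT/2}$.

{\em Theorem.} There is a field $H_c(T)$ such that, at $H=H_c+Tt/2$ with
$t$ fixed,
\begin{align}
M&\to1-2u\;,\qquad u=2^{-\exp(\gamma t)}\;,\label{eq:M}\\
q_{R,C}&\to1-4u+4u^{\theta_{R,C}}\;.\label{eq:main}
\end{align}
The exponents are
\begin{equation}
\theta_R=2^\gamma\;,\qquad
\theta_C=\begin{cases}
\dfrac{\E\,(2\cosh\xi)^\gamma}{\E\cosh\gamma\xi}\;,&\sigma_h=0\;,\\[2ex]
2\;,&\sigma_h>0\;.
\end{cases}
\label{eq:theta}
\end{equation}
For $\sigma\le\sigma_c$ the patterns on any two branches are independent in
the limit. Precisely, any finite set of spins on one branch, observed at
sites $\lfloor\ell y_j\rfloor$ and fields $\pm(H_c+Tt_j/2)$, becomes
independent of any such set on the other.

The physical picture is as follows. The nucleation rate grows by a factor
$e$ in a time $\ell$, and walls move at a speed of order one, so a domain
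picks its nucleus among about $\ell^d$ sites. For $\sigma<\sigma_c$ a
diverging number of these sites share the total rate, and each cycle picks
a different one. For $\sigma>\sigma_c$ a few sites carry a finite fraction
of it and are used repeatedly. This is the freezing of the random energy
model, as in Ref.~\onlinecite{sear04}. The form $u^{2^\gamma}$ is that of
Gumbel's bivariate logistic law.\cite{gumbel60}

The theorem answers (ii). For $\sigma\le\sigma_c$ both exponents equal $2$,
so $q_R=q_C=M^2$. For $\sigma>\sigma_c$ the RPM at coercivity ($u=1/2$) is
\begin{equation}
q_R=2^{\,2-2^{\sigma_c/\sigma}}-1\;.
\label{eq:qc}
\end{equation}
It rises from zero as $2(\ln2)^2(1-\sigma_c/\sigma)$, increases strictly,
and reaches one only as $\sigma/\sigma_c\to\infty$. The dimension and the
sweep rate enter only through $\sigma_c$.

Regarding (iii), Gaussian random fields of order $\sigma_c$ leave RPM
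intact but destroy CPM. Consider therefore $\sigma_h=0$ and
$\sigma>\sigma_c$, with $\xi$ not identically zero. For $0<\gamma<1$ and
$x\ne0$, strict concavity and subadditivity of the power $\gamma$ give
\[
2^\gamma\cosh\gamma x<(2\cosh x)^\gamma<2\cosh\gamma x\;.
\]
Hence $\theta_R<\theta_C<2$, that is,
\begin{equation}
1>q_R>q_C>M^2\qquad\text{for all }0<u<1\;.
\end{equation}
To see that CPM also grows with the disorder, write
$\theta_C=2\langle G\rangle$, where
$G=(2\cosh\xi)^\gamma/(2\cosh\gamma\xi)$ and $\langle\cdot\rangle$ is the
average with weight $\cosh\gamma\xi$. Then
\begin{equation}
\tfrac12\,d\theta_C/d\gamma=\langle\partial_\gamma G\rangle
+{\rm Cov}(G,\xi\tanh\gamma\xi)\;.
\end{equation}
The first term is positive because
$\partial_\gamma\ln G=\ln(2\cosh\xi)-\xi\tanh\gamma\xi>0$. The second is
nonnegative because both arguments increase with $|\xi|$. At fixed $M$,
$q_C$ is therefore strictly increasing in $\sigma_J$, for every law of
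$\xi$. For example, at $\sigma=2\sigma_c$ with $h_i=\pm T/4$, the formulas
give $q_R\approx0.50$ and $q_C\approx0.46$ at coercivity.

As for (iv), Eq.~(\ref{eq:M}) shows that the shape of the loop does not
depend on the disorder below $\sigma_c$ and broadens by the factor
$\sigma/\sigma_c$ above it. The limiting curve has slope
$\chi=dM/dH=2\gamma\ln2/T$ at coercivity, so that
\begin{equation}
\theta_R=e^{T\chi/2}\;.
\label{eq:chi}
\end{equation}
The macroscopic loop thus fixes the microscopic RPM with no free parameter.
Furthermore, the correlation coefficient of two patterns is
\begin{equation}
\frac{q-M^2}{1-M^2}=1-\frac{1-u^{\theta-1}}{1-u}\;.
\label{eq:corr}
\end{equation}
For $1<\theta<2$ the function $u^{\theta-1}$ is concave, so the coefficient
falls monotonically from $2-\theta$ at the onset of reversal to zero at its
end.

We now prove the theorem in five steps. Put $n=\ln\ell=a/T$. The symbols
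$C$ and $c$ denote positive constants independent of $T$. Reversing all
spins and fields turns a descending branch into an ascending one with
$h\to-h$. We therefore consider two ascending branches $k=1,2$ with random
fields $\epsilon_kh_x$, where $\epsilon_1=1$, and $\epsilon_2=1$ for RPM
and $-1$ for CPM. The disorder lowers the barrier for flipping an isolated
spin $x$ by $TX_x^k$, where
\begin{equation}
X_x^k=\frac2T\Big[\epsilon_kh_x-\sum_j(J_{xj}-1)\Big]
=A_x^k+\epsilon_k\xi_x\;.
\end{equation}
Here $A_x^k$ is a centered Gaussian of variance
$s^2=4\sigma^2/T^2=2d\rho^2n$. We will repeatedly use
\begin{equation}
1-e^{-Y}\le Y^\lambda\qquad(Y>0,\ 0\le\lambda\le1)\;.
\label{eq:elem}
\end{equation}

{\em Step 1: barrier statistics.} For a centered Gaussian $A$ of variance
$s^2$ let
\begin{equation}
\varphi(z)=\E\,[1-\exp(-e^{z+A})]\;.
\end{equation}
This is the distribution function of $\ln Z-A$, with $Z$ an independent
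unit exponential. Both terms have log-concave laws, so $\ln\varphi$ is
concave.\cite{prekopa73} For $\zeta>0$,
\begin{equation}
-\frac1n\ln\varphi(-n\zeta)\to I(\zeta)
=\max_{0\le\lambda\le1}(\lambda\zeta-d\rho^2\lambda^2)\;.
\label{eq:I}
\end{equation}
The upper bound on $\varphi$ follows from Eq.~(\ref{eq:elem}). For the
lower bound, use $1-e^{-Y}\ge\frac12\min(1,Y)$ and restrict the average to
$|A-\lambda s^2|\le s$, where $\lambda=\min(1,\zeta/2d\rho^2)$ is the
maximizer. The function $I$ is strictly increasing and continuously
differentiable, with $I'$ equal to this maximizer. The solution of
$I(\zeta_0)=d$ is
\begin{equation}
\zeta_0=\begin{cases}d(1+\rho^2)\;,&\rho\le1\;,\\
2d\rho\;,&\rho\ge1\;,\end{cases}
\end{equation}
and $I'(\zeta_0)=\gamma$ in both cases.

Define $z_0$ by $\varphi(z_0)=\ell^{-d}$. Then $z_0/n\to-\zeta_0$, and
$I(\zeta_0)=d$ becomes
\begin{equation}
\gamma z_0+\tfrac12\gamma^2s^2=-dn+o(n)\;.
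\label{eq:key}
\end{equation}
When differentiable convex functions converge to a differentiable limit,
their derivatives converge locally uniformly.\cite{rockafellar70} Applied
to Eq.~(\ref{eq:I}), this gives $(\ln\varphi)'(z_0+v)\to\gamma$ uniformly
for bounded $v$. Thus $\psi(w)=\ell^d\varphi(z_0+\ln w)$ satisfies, for all
$w\ge0$,
\begin{equation}
\psi(w)\to w^\gamma\;,\qquad\psi(w)\le w^{\gamma/2}+w\;.
\label{eq:psi}
\end{equation}
The bound holds for small $T$ because $\ln\varphi$ lies below its tangent
at $z_0$. The slope of that tangent tends to $\gamma$, and it is at most
one since $Ye^{-Y}\le1-e^{-Y}$.

{\em Step 2: reduction of the dynamics.} Put $H_0=2d+T(z_0-n)/2$, and label
times on each branch by $v$, where $H=H_0+Tv/2$. One unit of $v$ lasts a
time $\ell$. By Eq.~(\ref{eq:a}),
\begin{equation}
2d-H_0\to a(1+\zeta_0)/2\le3/16\;.
\end{equation}
The field therefore passes $2d-1$ at $v=-v_0$ with $v_0\to\infty$. On each
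branch fix a finite, possibly empty, set of observations at sites
$o_j=\lfloor\ell y_j\rfloor$ and times $v=t_j$. Let $P$ be the probability
that all observed spins on both branches are down.

Influence travels only along chains, that is, sequences of neighboring
sites whose clocks ring in order. The expected number of chains of length
$p$ that end at a given site within a time $D$ is at most
\begin{equation}
(2dD)^p/p!\le(2deD/p)^p\;.
\label{eq:chain}
\end{equation}
Consider the time window that opens $1/r$ before the lower turning point,
when $H=-2d-1$, and closes at the last observation on the branch. Its
length is $O(\ell n)$. Let $\Lambda$ be the box $|x|_\infty\le\ell n^2$,
which has $\ell^{d+o(1)}$ sites. By Eq.~(\ref{eq:chain}), freezing the
spins outside $\Lambda$ at $-1$ during the window changes $P$ by $o(1)$.
The following three statements also hold with probability $1-o(1)$.

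(a) For all $x\in\Lambda$ and all states of the neighbors,
$|b_x-\sum_jS_j-H|\le1/4$. Indeed, for each state the Gaussian part of this
difference exceeds $1/5$ in modulus with probability at most
$2e^{-1/(50\sigma^2)}\le2\ell^{-2d}$, by Eq.~(\ref{eq:a}). The probability
that $T|\xi_x|/2>1/20$ decays faster than any power of $\ell$.

(b) Every ring in $\Lambda$ with $|b_x|\ge3/4$ aligns $S_x$ with $b_x$. An
exception has probability at most $e^{-3/(2T)}\le\ell^{-12d}$, and the
window contains $\ell^{d+1+o(1)}$ rings on average.

(c) Every site of $\Lambda$ rings between the opening of the window and the
turning point.

Before the turning point $b_x\le-3/4$ for all states of the neighbors, so
the whole box turns down. While $H\le2d-1$, a spin whose neighbors are all
down has $b_x\le-3/4$, so the box stays down. For $H\ge2d-1$, a spin with
an up neighbor has $b_x\ge3/4$. From $v=-v_0$ on, the dynamics is therefore
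given by the following rule. {\em A ringing spin is set up if it has an up
neighbor or if the ring is marked, and down otherwise.} A ring at $(x,v)$
is marked if $U<f(z)$, where
\begin{equation}
z=z_0-n+v+X_x^k
\end{equation}
is the value of $2b_x/T$ with all neighbors down. Using
Eq.~(\ref{eq:chain}) again, we may run this rule on the whole lattice, with
marks only in $\Lambda$.

The rule is additive:\cite{harris78} the set of up spins is the union of
the sets that the marked rings would produce separately. Call a ring
{\em connected} if marking it alone would make some observed spin of its
branch up. This property depends only on the ring times. All observed spins
are down exactly when no connected ring is marked. Averaging over the
numbers $U$ gives
\[
P=\E\prod(1+e^z)^{-1}+o(1)\;,
\]
where the product runs over the connected rings in $\Lambda$ on both
branches.

By Markov's inequality and Eq.~(\ref{eq:key}), $z_0+X_x^k>n/2$ has
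probability at most $\ell^{-d-\gamma/2+o(1)}$. With probability $1-o(1)$,
all factors thus have $e^z\le\delta=C\ell^{-1/2}$. The product then lies
between $e^{-Y}$ and $e^{-Y/(1+\delta)}$, with $Y=\sum e^z$, and these
differ by at most $\delta$. Hence
\begin{align}
P&=\E\prod_{x\in\Lambda}(1-F_x)+o(1)\;,\label{eq:P}\\
F_x&=1-\exp\Big(-\sum_kW_x^k\,e^{z_0+X_x^k}\Big)\;.\nonumber
\end{align}
Here $W_x^k=\ell^{-1}\sum e^v$, summed over the connected rings at $x$ on
branch $k$. The weights $W$ are independent of the disorder.

{\em Step 3: domain growth.} We drop the branch index and first show that
\begin{equation}
\E W_x\le Ce^{-c|x|/\ell}\;,\qquad\E W_x^2\le C\;.
\label{eq:tail}
\end{equation}
Let $p=|x-o_j|_1$. By Eq.~(\ref{eq:chain}), a ring at $x$ that precedes
observation $j$ by a time less than $p/(2de^2)$ is connected to it with
probability at most $e^{-p}$. All earlier rings together have mean weight
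at most $\exp[t_j-p/(2de^2\ell)]$. Summing over $j$ gives the first bound.
The second follows by counting all rings at $x$ before the last
observation, which form a Poisson process.

Call a ring at $x$ {\em fertile} if, among $x$ and its $2d$ neighbors, the
next site to ring is a neighbor. Fertile rings form a stationary ergodic
point process of rate $\nu=2d/(2d+1)$. If a ring that is not fertile is
marked alone, the spin turns down again and leaves no trace. A fertile ring
instead produces an adjacent pair of up spins after an exponential delay of
mean $1/(2d+1)$. From then on no spin turns down, and each neighbor of the
cluster joins it at rate one.

This growth is first-passage percolation with independent unit exponential
times on the sites. By Richardson's theorem,\cite{richardson73} there is a
norm $\mu$ on $\mathbb R^d$ such that the passage time from
$\lfloor\ell y\rfloor$ to $\lfloor\ell y'\rfloor$, divided by $\ell$, tends
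to $\mu(y-y')$ in probability. (For $d=1$ this is the law of large
numbers.) Starting from a pair changes the passage time by at most one
exponential variable.

Fix $y$ different from all $y_j$, and put $x=\lfloor\ell y\rfloor$ and
$v_*=\max_j[t_j-\mu(y-y_j)]$. For a ring at $(x,v)$ with $v\ne v_*$, the
events ``connected'' and ``fertile with $v<v_*$'' thus differ with
probability $\pi(v)\to0$. Let $\widetilde W_x$ be the weight computed from
the second event. The Mecke formula for Poisson processes and dominated
convergence give
\[
\E|W_x-\widetilde W_x|\le\int_{-v_0}^{\max_jt_j}e^v\pi(v)\,dv\to0\;.
\]
By the ergodic theorem,
$\widetilde W_x\to\nu\int_{-\infty}^{v_*}e^v\,dv$ in $L^1$. Therefore
\begin{equation}
W_{\lfloor\ell y\rfloor}\to w(y)=\nu\max_je^{t_j-\mu(y-y_j)}
\quad\text{in }L^1\;.
\label{eq:w}
\end{equation}
On a branch without observations, $W_x=w=0$.

{\em Step 4: disorder average.} Let $\E_0$ average over the disorder at
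fixed ring times. Each $F_x\in[0,1]$ is then independent of the family of
$F_{x'}$ with $|x'-x|_1>1$. We apply the Chen-Stein
bound,\cite{agg89} in the following form, to indicators that equal one with
conditional probabilities $F_x$:
\begin{multline}
\Big|\E_0\prod_x(1-F_x)-e^{-\sum_x\E_0F_x}\Big|\\
\le\sum_{|x-x'|_1\le1}\E_0F_x\,\E_0F_{x'}
+\sum_{|x-x'|_1=1}\E_0F_xF_{x'}\;.
\label{eq:stein}
\end{multline}
By Eq.~(\ref{eq:elem}),
$F_x\le\sum_k(W_x^ke^{z_0+X_x^k})^\lambda$, and we choose
$\lambda=2\gamma/3$. Adjacent sites share one bond, so $A_x^k+A_{x'}^{k'}$
has variance at most $2s^2+s^2/d\le3s^2$. For the products in the first sum
the corresponding variance is $2s^2$. The moments of the weights are
bounded by Eq.~(\ref{eq:tail}). By Eq.~(\ref{eq:key}), each term on the
right of Eq.~(\ref{eq:stein}) thus has mean at most
\[
C\exp\big(2\lambda z_0+\tfrac32\lambda^2s^2\big)=\ell^{-4d/3+o(1)}\;.
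\]
There are $\ell^{d+o(1)}$ terms, so the error vanishes.

It remains to evaluate
$\sum_x\E_0F_x=\ell^{-d}\sum_x\Phi_\ell(W_x^1,W_x^2)$, where
\[
\Phi_\ell(w_1,w_2)=\ell^d\,\E\Big[1-\exp\Big(-\sum_kw_ke^{z_0+X^k}\Big)\Big]\;.
\]
If $\epsilon_2=1$ or $\sigma_h=0$, then $A^1=A^2$ and
$\Phi_\ell=\E\,\psi(w_1e^\xi+w_2e^{\epsilon_2\xi})$. By
Eq.~(\ref{eq:psi}) and dominated convergence, this tends to
\begin{equation}
\Phi(w_1,w_2)=\E\,(w_1e^\xi+w_2e^{\epsilon_2\xi})^\gamma\;.
\label{eq:Phi1}
\end{equation}
If $\epsilon_2=-1$ and $\sigma_h>0$, we use
\[
1-e^{-Y_1-Y_2}=\sum_k(1-e^{-Y_k})-\prod_k(1-e^{-Y_k})\;.
\]
The product is at most $(Y_1Y_2)^{\gamma/2}$. The random field cancels in
$(X^1+X^2)/2$, which is Gaussian with variance
$s^2-2dn\sigma_h^2/\sigma_c^2$. By Eq.~(\ref{eq:key}), the product
contributes at most $\ell^{-d\gamma^2\sigma_h^2/\sigma_c^2+o(1)}$ to
$\Phi_\ell$. The limit in this case is
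\begin{equation}
\Phi(w_1,w_2)=(w_1^\gamma+w_2^\gamma)\,\E e^{\gamma\xi}\;.
\label{eq:Phi2}
\end{equation}
In all cases $\Phi_\ell(0,0)=0$, and the subadditivity of $1-e^{-Y}$
together with Eq.~(\ref{eq:psi}) gives
\[
|\Phi_\ell(w)-\Phi_\ell(w')|\le
C\sum_k\big(|w_k-w_k'|^{\gamma/2}+|w_k-w_k'|\big)\;.
\]
By Eq.~(\ref{eq:w}) and Jensen's inequality, $\Phi_\ell(W_x^1,W_x^2)$ at
$x=\lfloor\ell y\rfloor$ converges in $L^1$ to $\Phi(w^1(y),w^2(y))$ for
almost every $y$. By Eq.~(\ref{eq:tail}), its mean is at most $Ce^{-c|y|}$.
Writing the sum over $x$ as an integral over $y$ and using dominated
convergence, we obtain from Eqs.~(\ref{eq:P}) and (\ref{eq:stein})
\begin{equation}
P\to\exp\Big[-\int_{\mathbb R^d}\Phi\big(w^1(y),w^2(y)\big)\,dy\Big]\;.
\label{eq:limit}
\end{equation}

{\em Step 5: the overlaps.} The function $\Phi$ is symmetric and
homogeneous of degree $\gamma$. Put
$K=\nu^\gamma\int e^{-\gamma\mu(y)}dy$, which is positive and finite.
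Observing the origin at $v=t$ on one branch gives
$P\to u=\exp[-K\Phi(1,0)e^{\gamma t}]$. Observing it on both gives
$P\to u^\theta$ with
\[
\theta=\Phi(1,1)/\Phi(1,0)\;.
\]
The unknown growth shape $\mu$ has dropped out, and Eqs.~(\ref{eq:Phi1})
and (\ref{eq:Phi2}) yield Eq.~(\ref{eq:theta}). The two spins disagree with
limiting probability $2(u-u^\theta)$, which is Eq.~(\ref{eq:main}). Setting
$H_c=H_0+Tt_c/2$ with $K\Phi(1,0)e^{\gamma t_c}=\ln2$ gives
Eq.~(\ref{eq:M}). Finally, for $\gamma=1$ we have
$\Phi=(w_1+w_2)\E e^\xi$, so Eq.~(\ref{eq:limit}) factorizes for all sets
of observations. By inclusion-exclusion, the two branches are then
independent in the limit. This completes the proof.

In summary, (i) for branches that start from saturation, RPM is on average
at least as large as CPM, for any bonds and at any temperature. In the
slowly driven ferromagnet at low temperature, (ii) both memory effects
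vanish up to the threshold $\sigma_c$ of Eq.~(\ref{eq:sc}). (iii) Above it
they are given by Eqs.~(\ref{eq:main}) and (\ref{eq:theta}). With random
bonds and weak random fields, both increase strictly with the bond disorder
and RPM is strictly larger. (iv) The loop starts to broaden at the same
threshold, and its slope determines the RPM.

The solution shares several features with the films of Pierce
{\em et al}.: memory is absent at weak disorder, sets in where the loop
changes shape, does not depend on the number of intervening cycles, and
fades as the reversal proceeds [Eq.~(\ref{eq:corr})]. The comparison is
qualitative. The experiments correlate speckle intensities rather than
spins, and the films have dipolar interactions and wall pinning, which are
absent here. In particular, their coercive field rises with roughness,
whereas $H_c\to2d-a(1+\zeta_0)/2$ falls. Equation~(\ref{eq:chi}) is
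therefore best tested in films that reverse by nucleation and free wall
motion. The theorem is also asymptotic. It concerns the regime in which the
critical droplet is a single spin, and it does not assert a sharp threshold
at fixed $T$. For the spin glass we have proved only the ordering in
Eq.~(\ref{eq:order}).

Earlier simulations\cite{deutsch05,jagla05,kz06,pierce07} showed that
disorder and a weakly broken symmetry can produce the observed trends. The
present solution proves these trends for a nearest-neighbor Ising model,
gives both overlaps in closed form, and locates the disorder at which the
memory begins.

\begin{thebibliography}{99}

\bibitem{pierce05}
M.~S.~Pierce {\em et al}., Phys. Rev. Lett. {\bf 94}, 017202 (2005).

\bibitem{pierce07}
M.~S.~Pierce {\em et al}., Phys. Rev. B {\bf 75}, 144406 (2007).

\bibitem{deutsch05}
J.~M.~Deutsch and T.~Mai, Phys. Rev. E {\bf 72}, 016115 (2005).

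\bibitem{jagla05}
E.~A.~Jagla, Phys. Rev. B {\bf 72}, 094406 (2005).

\bibitem{kz06}
H.~G.~Katzgraber and G.~T.~Zimanyi, Phys. Rev. B {\bf 74}, 020405(R)
(2006); arXiv:cond-mat/0509515.

\bibitem{karpov96}
V.~G.~Karpov and D.~W.~Oxtoby, Phys. Rev. B {\bf 54}, 9734 (1996).

\bibitem{sear04}
R.~P.~Sear, Phys. Rev. E {\bf 70}, 021605 (2004).

\bibitem{derrida81}
B.~Derrida, Phys. Rev. B {\bf 24}, 2613 (1981).

\bibitem{bbm05}
For limit laws of sums of independent random exponentials, which are
closely related to Step 1, see G.~Ben Arous, L.~V.~Bogachev, and
S.~A.~Molchanov, Probab. Theory Relat. Fields {\bf 132}, 579 (2005).

\bibitem{yao23}
L.~Yao and R.~L.~Jack, arXiv:2310.08480. For rigorous results on nucleation
and growth without disorder, see P.~Dehghanpour and R.~H.~Schonmann,
Commun. Math. Phys. {\bf 188}, 89 (1997), and R.~Cerf and F.~Manzo, Ann.
Probab. {\bf 41}, 3697 (2013).

\bibitem{harris60}
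T.~E.~Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13 (1960).

\bibitem{gumbel60}
E.~J.~Gumbel, Publ. Inst. Statist. Univ. Paris {\bf 9}, 171 (1960).

\bibitem{prekopa73}
A.~Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).

\bibitem{rockafellar70}
R.~T.~Rockafellar, {\em Convex Analysis} (Princeton University Press,
Princeton, 1970), Theorem 25.7.

\bibitem{harris78}
T.~E.~Harris, Ann. Probab. {\bf 6}, 355 (1978). The use of void
probabilities for the untransformed fraction goes back to A.~N.~Kolmogorov,
Izv. Akad. Nauk SSSR, Ser. Mat. {\bf 1}, 355 (1937), and M.~Avrami,
J. Chem. Phys. {\bf 7}, 1103 (1939).

\bibitem{richardson73}
D.~Richardson, Proc. Cambridge Philos. Soc. {\bf 74}, 515 (1973).

\bibitem{agg89}
R.~Arratia, L.~Goldstein, and L.~Gordon, Ann. Probab. {\bf 17}, 9 (1989),
Theorem 1.

\end{thebibliography}

\end{document}
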